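\documentclass{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\bH}{\mathbb H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\parch}{\operatorname{par-ch}}
\newcommand{\ee}{\mathbf e}
\newcommand{\ii}{\sqrt{-1}}

\title{Orbifold Ball Uniformization via Local Developing Maps}
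\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Let \(X\) be a smooth complex projective variety, and let \(D^p+D^c\) be a simple normal crossing divisor with standard orbifold weights along \(D^c\). Jiang and Li showed that if the canonical parabolic Higgs bundle is polystable and satisfies the Bogomolov--Gieseker equality, then the associated log-root pair is the orbifold toroidal compactification of a ball quotient.

We give a shorter and more elementary proof. Mochizuki's correspondence is applied once, to a stable bundle of rank \(\dim X+1\), and produces a complex hyperbolic metric off a divisor. Its developing map is then determined near the divisor by the Schwarz lemma and Riemann's extension theorem. At a cusp, one Jacobian computation shows that \(D^p\) is smooth and that the toroidal coordinates are coordinates on the given compactification.
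\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 32Q30; Secondary 14A20, 32M15, 53C07.

\medskip
\noindent\textbf{Keywords.}
Ball quotients, parabolic Higgs bundles, developing maps, toroidal compactifications.

\section{Introduction}

\subsection{The uniformization statement}

Simpson \cite{Simpson} characterized compact ball quotients by the stability of the Higgs bundle \(\Omega^1_X\oplus\cO_X\) together with an equality of Chern numbers. Deng \cite{Deng} allowed a smooth boundary divisor. Jiang and Li \cite{JL} allowed normal crossings and orbifold divisors, and it is their theorem that we reprove.

Let \(X\) be a connected smooth complex projective variety of dimension \(n\ge2\). Fix a simple normal crossing divisor
\[
 D=D^p+D^c,\qquad D^c=\sum_{i\in I}D_i^c,
\]
and integers \(p_i\ge1\). Write \(\cX=X[\sqrt[p_i]{D_i^c}]_{i\in I}\) for the root stack, and \(\cX^o\) for its part over \(X^o=X\setminus D^p\). Put
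\[
 E=\Omega^1_X(\log D^p)\oplus\cO_X,\qquad \theta(a,b)=(0,1)\otimes a .
\]
Give the conormal line of \(D_i^c\) the weight \(\alpha_i=1-1/p_i\), and let all other weights along \(D\) be zero. This defines the canonical parabolic Higgs bundle \((E_*,\theta)\). On \(\cX\) it corresponds to \(\cE=\Omega^1_{\cX}(\log D^p)\oplus\cO_{\cX}\).

\begin{theorem}[{\cite[Theorem~1.1]{JL}}]\label{thm:main}
Suppose that, for an ample line bundle \(L\), the Higgs bundle \((E_*,\theta)\) is \(\mu_L\)-polystable and
\begin{equation}\label{eq:BG}
 \left(\frac{\parch_1(E_*)^2}{2(n+1)}-\parch_2(E_*)\right)c_1(L)^{n-2}=0 .
\end{equation}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The Higgs bundle \(\End_0(\cE)\) is flat: it has an adapted pluri-harmonic metric, smooth on \(\cX^o\). Its monodromy is \(\Ad\circ\rho\) for a faithful representation \(\rho:\pi_1^{\rm orb}(\cX^o)\to\PU(n,1)\).
\item The period map is a \(\rho\)-equivariant biholomorphism from the orbifold universal cover of \(\cX^o\) onto \(\bB^n\). The image \(\Gamma\) of \(\rho\) is a lattice.
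\item The lattice \(\Gamma\) is regular, and \((\cX,D^p)\simeq(\mathcal T_\Gamma,D_\Gamma^{\rm tor})\), in the sense of Definition~\ref{def:tor}.
\item The divisor \(D^p\) is smooth, and its connected components are finite quotients of abelian varieties.
\end{enumerate}
\end{theorem}

The proof has three steps. In Section~\ref{sec:metric} we shift the weights of \(E_*\) so that Mochizuki's correspondence applies to \(E\) itself. This gives a complex hyperbolic metric which, in log-root frames, grows and decays more slowly than any power of the equation of the divisor. In Section~\ref{sec:local} we deduce that the Jacobian of a developing map, taken in a log-root frame, is a holomorphic unit. Its columns in the cusp directions are proportional at the origin, so there is at most one such direction, and the cusp takes an exact normal form. In Section~\ref{sec:global} we recognize this normal form as a toroidal chart.

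\subsection{The compactification and earlier work}

Recall that a subgroup of \(\PU(n,1)\) is \emph{neat} if, for each of its elements \(\gamma\), the eigenvalues of \(\Ad\gamma\) generate a torsion-free group. The following notions are those of \cite[Section~1.2]{JL}.

\begin{definition}\label{def:tor}
Let \(\Gamma\subset\PU(n,1)\) be a lattice, \(\Gamma'\) a neat normal subgroup of finite index, and \(F=\Gamma/\Gamma'\). Denote by \((\overline U_{\Gamma'}^{\rm tor},D_{\Gamma'}^{\rm tor})\) the smooth toroidal compactification of \(\bB^n/\Gamma'\), and by \((\overline U_{\Gamma}^{\rm tor},D_{\Gamma}^{\rm tor})\) its quotient by \(F\). We call \(\Gamma\) \emph{regular} if the quotient map is locally of the form
\[
 (v,w_2,\dots,w_n)\longmapsto(v^m,w_2^{p_2},\dots,w_n^{p_n}),
\]
where the boundary, if it meets the chart, is \(\{v=0\}\). In that case \(\mathcal T_\Gamma\) is the root stack of \(\overline U_\Gamma^{\rm tor}\) along the closures of the branch divisors of \(\bB^n\to\bB^n/\Gamma\), with the branching orders as root orders. No root is taken along \(D_\Gamma^{\rm tor}\).
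\end{definition}

\begin{remark}
We share with \cite{JL} two substantial inputs: Mochizuki's correspondence and the construction of toroidal compactifications. Both are stated in Section~\ref{sec:setup}. The other main ingredients of \cite{JL} are not needed.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Polystability of tensor products, the parabolic Chern--Weil identity, and the Tannakian reconstruction of a principal bundle from \(\End_0(\cE)\) are replaced by the shift of weights.
\item The regularity theory for a forced harmonic map system along \(D^c\) is replaced by Lemma~\ref{lem:elliptic}.
\item The constancy of weight filtrations and the norm estimates of \cite{Mochizuki2002}, and the rigidity theorem of Deng--Cadorel \cite[Theorem~A.7]{Deng}, are all replaced by Proposition~\ref{prop:cusp}.
\end{enumerate}
No result of \cite{JL} or \cite{Deng} is used. The branched, converse and categorical statements of \cite{JL} are separate results and are not treated here.
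\end{remark}

\begin{remark}
Several ideas below have earlier sources. The passage from a stable system of Hodge bundles to a period map is Simpson's \cite{Simpson}, and twisting by a root of the determinant is a standard device. Bounding local monodromy by the Schwarz lemma is Borel's argument, and untwisting a period map by its monodromy is the first step of the nilpotent orbit theorem; see \cite{Schmid} for both. In dimension one, Feng, Shi and Xu \cite{FSX} derived exact cone and cusp models from the developing map.

The work closest to Section~\ref{sec:local} is that of Cadorel \cite{Cadorel}. He studies ball-valued period maps near a normal crossing divisor in Siegel coordinates. Under different hypotheses he also excludes crossings, using the nilpotent orbit theorem and Campana's special varieties. Here the lower bound on the Jacobian makes a purely local argument possible. For related recent results, see \cite{deBorbon} on local models of cone metrics, \cite{CCP} on ball quotient stacks, and \cite{Xu} on uniformization from Arakelov equalities.
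\end{remark}

\section{Parabolic and Complex-Hyperbolic Set-Up}\label{sec:setup}

\subsection{An auxiliary divisor and root charts}

Choose a divisor \(A\) such that \(A\) and \(K_X+A\) are very ample, and take general members \(H_1\in|K_X+A|\) and \(H_2\in|A|\). By Bertini's theorem \(D+H_1+H_2\) has simple normal crossings. We add \(H_1\) and \(H_2\) to \(D^c\) with root order \(1\), hence with weight \(0\). This changes neither \(\cX\), nor the saturated Higgs subsheaves and their degrees, nor the parabolic Chern character. We may therefore assume that
\begin{center}
there is a rational \(n\)-form \(\sigma\ne0\) whose divisor is supported on \(D\).
\end{center}
Put \(X^*=X\setminus D\).

Let \(\bD\) be the unit disc. Around \(x\in X\) choose a neighbourhood \(N\simeq\bD^n\), with coordinates \(z_j\) centered at \(x\), such that
\[
 D^p\cap N=\{z_1\cdots z_k=0\},\qquad D^c\cap N=\{z_{k+1}\cdots z_l=0\}.
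\]
The \emph{root chart} at \(x\) is the map \(\bD^n\to N\) given by \(z_j=w_j^{p_j}\) for \(k<j\le l\), and \(z_j=w_j\) otherwise. Its group is \(G_x=\prod_{k<j\le l}\mu_{p_j}\). The log-root frame is
\[
 \xi_j=w_j\frac{\partial}{\partial w_j}\quad(1\le j\le k),\qquad
 \xi_j=\frac{\partial}{\partial w_j}\quad(k<j\le n),
\]
and \(\eta_1,\dots,\eta_n\) is the dual frame.

For functions \(a\ge0\) and \(b>0\) defined off the divisor, we write \(a\preceq b\) if, for every \(\varepsilon>0\), the function \(|w_1\cdots w_l|^\varepsilon a/b\) is locally bounded near the divisor.

\begin{definition}
A Hermitian metric \(g\) on \(X^*\) has \emph{order zero} if \(|\xi_j|_g\preceq1\) and \(|\eta_j|_g\preceq1\) for all \(j\), in every root chart.
\end{definition}

For such a metric, Hadamard's inequality applied to the \(\eta_j\) gives
\begin{equation}\label{eq:det}
 1\preceq\det\bigl(g(\xi_i,\xi_j)\bigr).
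\end{equation}

\subsection{Mochizuki's correspondence}

All parabolic bundles are locally abelian, that is, locally sums of parabolic line bundles. Thus there are local frames \(e_a\) with weights \(\beta_{aj}\) along \(\{z_j=0\}\). We allow weights outside \([0,1)\), with the rule that multiplication by \(z_j\) raises the weight by one. A metric \(h\) over \(X^*\) is \emph{adapted} if the parabolic filtration is the filtration by order of growth for \(h\). In particular,
\begin{equation}\label{eq:adapted}
 |e_a|_h\preceq\prod_j|z_j|^{\beta_{aj}} .
\end{equation}

Let \(\nabla^h=\partial_h+\bar\partial\) be the Chern connection and \(R_h\) its curvature. The metric is \emph{pluri-harmonic} if \(\nabla^h+\theta+\theta^\dagger\) is flat. Separating types, this means
\begin{equation}\label{eq:ph}
 \partial_h\theta=0,\qquad R_h+[\theta,\theta^\dagger]=0 .
\end{equation}

\begin{theorem}[{\cite[Theorem~1.4]{Mochizuki2006}}]\label{thm:KH}
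Let \((V_*,\theta)\) be a \(\mu_L\)-stable parabolic logarithmic Higgs bundle on \((X,D)\) with
\[
 \parch_1(V_*)\,c_1(L)^{n-1}=\parch_2(V_*)\,c_1(L)^{n-2}=0.
\]
Then \(V|_{X^*}\) has an adapted pluri-harmonic metric, unique up to a positive constant factor.
\end{theorem}

\subsection{The ball and its toroidal charts}\label{sec:ball}

We recall some standard facts; see \cite{Goldman}. The ball \(\bB^n\) is the space of negative lines for a Hermitian form \(S\) of signature \((n,1)\). At the line \(\C e\), the tangent vector given by \(e\mapsto v\in e^\perp\) has squared length \(-S(v,v)/S(e,e)\).

A metric is \emph{complex hyperbolic} if it is locally holomorphically isometric to \(\bB^n\). On a simply connected manifold such a metric is the pull-back of the ball metric by a local biholomorphism, the \emph{developing map}, which is unique up to \(\PU(n,1)\). On a general manifold the developing map is multivalued, and its monodromy is called the \emph{holonomy}.

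Any boundary point of \(\bB^n\) can be taken as the point at infinity of the Siegel model
\[
 \{(t,u)\in\C\times\C^{n-1}:\ r:=\im t-|u|^2>0\}.
\]
There the K\"ahler form is \(-\ii\,\partial\bar\partial\log r\), so
\begin{equation}\label{eq:coframe}
 \frac{\partial r}{r}=\frac1r\Bigl(\frac{dt}{2\ii}-\sum_i\bar u_i\,du_i\Bigr),\qquad
 \frac{du_1}{\sqrt r},\ \dots,\ \frac{du_{n-1}}{\sqrt r}
\end{equation}
is a unitary coframe. Hence \(\log r\) is Lipschitz, and the metric has determinant \(1/(4r^{n+1})\) in the coordinates \((t,u)\).

An automorphism with no fixed point in \(\bB^n\), whose displacement has infimum zero, is \emph{parabolic}. It fixes exactly one boundary point. With that point at infinity it reads
\begin{equation}\label{eq:parabolic}
 (t,u)\longmapsto\bigl(t+s+2\ii\,\langle Au,c\rangle+\ii\,|c|^2,\ Au+c\bigr),
\end{equation}
where \(s\in\R\), \(c\in\C^{n-1}\) and \(A\in U(n-1)\).

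For a neat lattice \(\Gamma'\), the toroidal compactification \(\overline U_{\Gamma'}^{\rm tor}\) is a projective manifold whose boundary is a disjoint union of abelian varieties \cite{AMRT,Mok}. Its boundary charts are defined as follows. Suppose that \(\Gamma'\) contains a non-trivial translation \((t,u)\mapsto(t+a,u)\). Then infinity is a cusp of \(\Gamma'\), and the numbers \(a\) which occur form a group \(s'\Z\) with \(s'>0\). Put
\[
 \ee(\tau)=\exp(2\pi\ii\,\tau),\qquad q'=\ee(t/s').
\]
The projection to \(\bB^n/\Gamma'\) factors through \((q',u)\). The resulting map extends across \(\{q'=0\}\) to a local biholomorphism into \(\overline U_{\Gamma'}^{\rm tor}\), which sends \(\{q'=0\}\) into the boundary.

\section{The Equality Case and the Hyperbolic Metric}\label{sec:metric}

From now on the hypotheses of Theorem~\ref{thm:main} are in force.

\begin{proposition}\label{prop:metric}
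There is a complex hyperbolic metric \(g\) of order zero on \(X^*\). The metric induced by \(g^{-1}\oplus1\) on \(\End_0(E)|_{X^*}\) is pluri-harmonic, and its monodromy is the adjoint of the holonomy of \(g\).
\end{proposition}

\begin{proof}
\emph{Step 1: shifting the weights.}
By the formula for \(\theta\), every non-zero Higgs subsheaf of \(E\) contains \(\cO_X\) at the generic point. So \((E_*,\theta)\) is indecomposable, and being polystable it is stable.

The class \(\parch_1(E_*)\) is represented by the \(\mathbb Q\)-divisor
\[
 B=\operatorname{div}\sigma+D^p+\sum_i\alpha_iD_i^c=\sum_jb_jD_j ,
\]
where \(D_j\) runs over the components of \(D\). Define \(E'_*\) by subtracting \(b_j/(n+1)\) from all weights along \(D_j\). This is the tensor product of \(E_*\) with a parabolic line bundle of class \(-B/(n+1)\), and it does not change \((E,\theta)\) over \(X^*\). All slopes change by the same amount, so \((E'_*,\theta)\) is stable. Its Chern character is \(\parch(E_*)\exp(-B/(n+1))\). Thus
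\[
 \parch_1(E'_*)=0,\qquad \parch_2(E'_*)=\parch_2(E_*)-\frac{B^2}{2(n+1)} .
\]
By \eqref{eq:BG} and Theorem~\ref{thm:KH}, there is a pluri-harmonic metric \(h\) on \(E|_{X^*}\) adapted to \(E'_*\).

\smallskip
\emph{Step 2: the period map.}
The automorphism \(\iota(a,b)=(a,-b)\) of \(E'_*\) carries \(\theta\) to \(-\theta\), and the equations \eqref{eq:ph} are insensitive to this sign. By uniqueness \(\iota^*h\) is a constant multiple of \(h\). The constant is \(1\) because \(\iota^2=1\). So the two summands of \(E\) are orthogonal.

Put \(\eta_0=1\in\cO_X\), and write the dual bundle over \(X^*\) as \(E^\vee=T_{X^*}\oplus\cO\xi_0\), with \(\xi_0\) dual to \(\eta_0\). We keep the letter \(h\) for the dual metric, and let \(\nabla\) be the dual flat connection. Its Chern part preserves the two summands, while its Higgs part is self-adjoint and exchanges them. Hence \(\nabla\) preserves the form \(S=h|_{T_{X^*}}\oplus(-h|_{\cO\xi_0})\) of signature \((n,1)\). For a vector \(\xi\) of type \((1,0)\),
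\[
 \nabla_{\bar\xi}\,\xi_0=0,\qquad \nabla_\xi\,\xi_0\equiv-\xi\pmod{\xi_0}.
\]
In a local flat frame, the negative line \(\C\xi_0\) therefore defines a holomorphic map to \(\bB^n\), the period map. It pulls the ball metric back to
\[
 g=h|_{T_{X^*}}\big/|\xi_0|_h^2 .
\]
This is positive definite. So \(g\) is complex hyperbolic, the period map is its developing map, and its holonomy is the projectivized monodromy of \(\nabla\). The metrics \(h\) and \(g^{-1}\oplus1\) on \(E\) differ by a scalar function, so they induce the same metric on \(\End_0(E)\simeq\End_0(E^\vee)\). This proves the second assertion.

\smallskip
\emph{Step 3: growth.}
In a root chart put \(\lambda=\prod_{j\le l}|z_j|^{b_j/(n+1)}\). For \(k<j\le l\) we have \(|\eta_j|_h=p_j^{-1}|z_j|^{-\alpha_j}|dz_j|_h\). So \eqref{eq:adapted} gives
\begin{equation}\label{eq:upper}
 \lambda|\eta_j|_h\preceq1\qquad(0\le j\le n).
\end{equation}
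View \(\sigma\) as a frame of \(\det E\) over \(X^*\). By the definition of \(B\),
\begin{equation}\label{eq:gram}
 \lambda^{n+1}|\eta_0\wedge\dots\wedge\eta_n|_h=|\text{unit}|\cdot|\sigma|_h .
\end{equation}

We claim that \(\psi=\log|\sigma|_h\) is constant. It is pluriharmonic, because \(\operatorname{tr}R_h=0\) by \eqref{eq:ph}. By \eqref{eq:upper} and \eqref{eq:gram} we have \(e^\psi\preceq1\). So for \(\varepsilon>0\) the function \(\psi+\varepsilon\log|w_1\cdots w_l|\) tends to \(-\infty\) along the divisor and is plurisubharmonic on \(\bD^n\). On the polydisc \(\{|w_j|\le\frac12\}\) it is bounded by its maximum on the torus \(\{|w_j|=\frac12\}\). Letting \(\varepsilon\to0\) shows that \(\psi\) is bounded above near \(D\). It thus extends to a plurisubharmonic function on the compact manifold \(X\), which proves the claim.

The Gram matrix of \(\eta_0,\dots,\eta_n\) for \(\lambda^2h\) now has entries of modulus \(\preceq1\), and its determinant is locally bounded away from zero. By Cramer's rule, \(\lambda^{-1}|\xi_j|_h\preceq1\) for \(0\le j\le n\). Hence, for \(j\ge1\),
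\[
 |\xi_j|_g=|\xi_j|_h\,|\eta_0|_h\preceq1,\qquad
 |\eta_j|_g=|\eta_j|_h\,|\xi_0|_h\preceq1 .\qedhere
\]
\end{proof}

\section{Local Geometry of the Developing Map}\label{sec:local}

This section uses only that \(g\) is complex hyperbolic and has order zero. We uniformize a punctured variable by \(w_j=\ee(\tau_j)\), with \(\tau_j\) in the upper half-plane \(\bH\). Estimates for multivalued functions are understood with \(\operatorname{Re}\tau_j\) bounded. A point of \(\{w_j=0\}\) is \emph{general} if it lies on no other coordinate hyperplane.

\begin{lemma}\label{lem:riemann}
Let \(\chi\) be a multivalued holomorphic function on \((\bD^*)^\kappa\times\bD^{n-\kappa}\). Suppose that, for each \(j\le\kappa\), the loop around \(\{w_j=0\}\) multiplies \(\chi\) by \(\ee(a_j)\) with \(0\le a_j<1\), and that \(|\chi|\preceq1\) near the general points of \(\{w_j=0\}\). Then \(\chi\prod_jw_j^{-a_j}\) extends holomorphically to \(\bD^n\).
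\end{lemma}

\begin{proof}
The product is single-valued. Near a general point of \(\{w_j=0\}\) it is \(O(|w_j|^{-\delta})\) for some \(\delta<1\), so it extends there. The remaining set has codimension at least two.
\end{proof}

\subsection{Extension across the compact orbifold divisor}

\begin{lemma}\label{lem:elliptic}
Let \(x\) be a smooth point of \(D\). In the root chart at \(x\), let \(f\) be a developing map of \(g\) on \(\bD^*\times\bD^{n-1}\), with holonomy \(\gamma\). Then \(\gamma\) has a fixed point in \(\bB^n\) if and only if \(x\in D^c\). In that case \(f\) is single-valued and extends to a local biholomorphism \(\bD^n\to\bB^n\).
\end{lemma}

\begin{proof}
Suppose that \(x\in D^c\). Then \(|\partial/\partial w_1|_g=O(|w_1|^{-1/2})\). So a radial segment ending at the origin of the \(w_1\)-axis has finite length, and a branch of \(f\) converges along it to a point of \(\bB^n\). The lengths of the circles \(|w_1|=\delta\) tend to zero with \(\delta\), so \(\gamma\) fixes this point.

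Now let \(x\) be any smooth point of \(D\), and suppose that \(\gamma\) has a fixed point. After conjugation, \(\gamma\) acts on the unit ball by \(\operatorname{diag}(\ee(a_1),\dots,\ee(a_n))\) with \(0\le a_i<1\). By Lemma~\ref{lem:riemann}, each \(w_1^{-a_i}f_i\) is holomorphic on \(\bD^n\). Thus \(|f|^2\) extends to a continuous, non-constant plurisubharmonic function on \(\bD^n\). By the maximum principle it is everywhere less than \(1\). Consequently \(g\) is comparable to \(\sum|df_i|^2\) over compact subsets of \(\bD^n\).

Put \(J=\det(\xi_jf_i)\). Since \(g\) has order zero,
\[
 |\xi_jf_i|\preceq1,\qquad 1\preceq|J| .
\]
Lemma~\ref{lem:riemann}, applied to each entry \(\xi_jf_i\), gives \(J=w_1^{a_1+\dots+a_n}J_0\) with \(J_0\) holomorphic on \(\bD^n\). The lower bound forces all \(a_i\) to vanish and \(J_0\) to have no zero on \(\{w_1=0\}\). In particular \(f\) is holomorphic on \(\bD^n\). If \(x\) were in \(D^p\), the column \(\xi_1f=w_1\,\partial f/\partial w_1\) would vanish on \(\{w_1=0\}\), and so would \(J\). Hence \(x\in D^c\), and the unit \(J\) is the ordinary Jacobian of \(f\).
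\end{proof}

\begin{proposition}\label{prop:extension}
The metric \(g\) extends to a complex hyperbolic orbifold metric on \(\cX^o\).
\end{proposition}

\begin{proof}
Take the root chart at \(x\in X^o\), and let \(Z\) be the singular locus of \(\{w_1\cdots w_l=0\}\). By Lemma~\ref{lem:elliptic}, \(g\) extends to a complex hyperbolic metric on \(\bD^n\setminus Z\). As \(Z\) has codimension at least two, this set is simply connected and the developing map extends holomorphically to \(\bD^n\). The extension takes values in \(\bB^n\) by the maximum principle. Its Jacobian can vanish only on \(Z\), so it vanishes nowhere. By continuity the extended metrics are \(G_x\)-invariant and agree on overlaps.
\end{proof}

\subsection{The normal form at a cusp}

\begin{proposition}\label{prop:cusp}
In the root chart at \(x\in D^p\), let \(f:\bH^k\times\bD^{n-k}\to\bB^n\) be a developing map of \(g\). Then \(k=1\), so \(D^p\) is smooth. In a suitable Siegel model, \(f=(t,u)\) with
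\[
 t=s\tau_1+t_0(w),\qquad u=u(w),
\]
where \(s>0\) and \(t_0,u\) are holomorphic on \(\bD^n\). The functions
\[
 q=\ee(t/s)=w_1\,\ee(t_0/s),\qquad u_1,\dots,u_{n-1}
\]
are holomorphic coordinates near the origin.
\end{proposition}

\begin{proof}
\emph{Step 1: the holonomy is parabolic.}
For \(j\le k\) let \(\gamma_j\) be the holonomy of \(\tau_j\mapsto\tau_j+1\). By the Schwarz lemma in the variable \(\tau_j\),
\[
 d_{\bB^n}(f,\gamma_jf)\le C\,d_{\bH}(\tau_j,\tau_j+1)\longrightarrow0
 \qquad(\im\tau_j\to\infty).
\]
By Lemma~\ref{lem:elliptic}, applied at a general point of \(\{w_j=0\}\), the element \(\gamma_j\) has no fixed point in \(\bB^n\). So it is parabolic. The \(\gamma_j\) commute, hence share their boundary fixed point, which we put at infinity. Then \(\gamma_j\) has the form \eqref{eq:parabolic} with data \((s_j,c_j,A_j)\). The unitary matrices \(A_j\) commute, so we may assume
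\[
 A_j=\operatorname{diag}\bigl(\ee(a_{1j}),\dots,\ee(a_{n-1,j})\bigr),\qquad0\le a_{ij}<1 .
\]
Write \(f=(t,u)\) and \(J=\det(\xi_1f,\dots,\xi_nf)\).

\smallskip
\emph{Step 2: growth.}
Fix \(j\le k\), work near a general point of \(\{w_j=0\}\), and put \(y=\im\tau_j=-\frac1{2\pi}\log|w_j|\). The function \(t\) takes values in \(\bH\), so the Schwarz lemma in \(\tau_j\) gives \(t=O(y)\). From \(|u|^2<\im t\) and Cauchy's estimates on a wider strip, we get
\begin{equation}\label{eq:growth}
 u=O(y^{1/2}),\qquad \xi_\mu f=O(y)\quad(1\le\mu\le n).
\end{equation}
The Schwarz lemma also keeps \(f\) within distance \(O(\log y)\) of a fixed point of \(\bB^n\). Since \(\log r\) is Lipschitz, \(r\circ f\ge y^{-C}\) for large \(y\). Now \(|J|^2=4(r\circ f)^{n+1}\det(g(\xi_\mu,\xi_\nu))\), so \eqref{eq:det} yields
\begin{equation}\label{eq:J}
 1\preceq|J| .
\end{equation}

\smallskip
\emph{Step 3: the holonomy is a translation in \(t\).}
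The loop around \(\{w_j=0\}\) multiplies \(\xi_\mu u_i\) by \(\ee(a_{ij})\). By \eqref{eq:growth} and Lemma~\ref{lem:riemann}, the whole row \((\xi_\mu u_i)_\mu\) is \(O(|w_j|^{a_{ij}})\). Hence \(J=O(|w_j|^{a_{ij}}y^{n-1})\), and \eqref{eq:J} forces \(a_{ij}=0\). Thus every \(A_j\) is the identity.

It follows that \(u-\sum_jc_j\tau_j\) is single-valued. By Lemma~\ref{lem:riemann} it is holomorphic on \(\bD^n\). The bound \(u=O(y^{1/2})\) then forces every \(c_j\) to vanish. So \(\gamma_j(t,u)=(t+s_j,u)\), and \(t_0=t-\sum_js_j\tau_j\) is single-valued. By the same lemma it is holomorphic on \(\bD^n\).

\smallskip
\emph{Step 4: the Jacobian at the origin.}
All columns \(\xi_\mu f\) are now holomorphic on \(\bD^n\). The function \(J\) has no zero off \(\{w_1\cdots w_k=0\}\), because \(f\) is a local biholomorphism. By \eqref{eq:J} it has no zero at the general points of this divisor. Its zero set thus has codimension at least two, and is empty. But at the origin
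\[
 \xi_jf=\Bigl(\frac{s_j}{2\pi\ii},0,\dots,0\Bigr)\qquad(1\le j\le k).
\]
These columns must be linearly independent. Therefore \(k=1\) and \(s:=s_1\ne0\), and the matrix \((\partial u_i/\partial w_\mu)_{\mu\ge2}\) is invertible at the origin. The condition \(\im t>0\) gives \(s>0\). Since \(q\) is \(w_1\) times a unit, \((q,u)\) is a coordinate system.
\end{proof}

\begin{lemma}\label{lem:complete}
The orbifold \((\cX^o,g)\) is complete and has finite volume.
\end{lemma}

\begin{proof}
Near a point of \(D^p\) use the coordinates \((q,u)\). Then
\[
 r=-\frac{s}{2\pi}\log|q|-|u|^2,\qquad dt=\frac{s}{2\pi\ii}\,\frac{dq}{q}.
\]
The volume density is a constant multiple of \(|q|^{-2}r^{-n-1}\), which is integrable near \(q=0\). Since \(X\) is compact, the total volume is finite.

Choose a smooth metric on \(\cO_X(D^p)\) for which the canonical section \(\varsigma\) has norm less than \(1\), and put \(\phi=-\log\|\varsigma\|\). In the chart, \(\phi+\log|q|\) is smooth, so \(\phi\) is comparable to \(r\). By \eqref{eq:coframe}, \(|du_i|_g=r^{1/2}\) and \(|dq/q|_g=O(r)\). Hence \(|d\phi|_g=O(\phi)\). Thus \(\log\phi\) is a proper function on \(X^o\) with bounded gradient, and \(g\) is complete.
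\end{proof}

\section{Uniformization and the Toroidal Compactification}\label{sec:global}

\subsection{The open orbifold}

\begin{proposition}\label{prop:open}
The developing map of \(g\) identifies the orbifold universal cover of \(\cX^o\) with \(\bB^n\). The holonomy \(\rho\) is faithful, its image \(\Gamma\) is a lattice, and \(\cX^o\simeq[\bB^n/\Gamma]\).
\end{proposition}

\begin{proof}
This is the classical argument for complete geometric orbifolds. Over the root chart at \(x\in X^o\), the germs of holomorphic isometries to \(\bB^n\) form a covering space. The group \(G_x\) acts freely on this space, because the germs are injective and no non-trivial element of \(G_x\) is the identity on an open set. The quotients glue to an orbifold covering of \(\cX^o\) by a manifold. So the orbifold universal cover \(M\) is a manifold. It has a developing map \(\mathcal P:M\to\bB^n\), equivariant for a representation \(\rho\).

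By Lemma~\ref{lem:complete}, a path of finite length in \(M\) projects to a path with a limit \(x\in X^o\). Its tail then lies in one copy of the root chart at \(x\), and converges to the origin there. Thus \(M\) is complete. The local isometry \(\mathcal P\) is therefore a covering, and hence a biholomorphism. The deck group acts faithfully and properly discontinuously on \(M\), so \(\rho\) is faithful with discrete image. The covolume is finite by Lemma~\ref{lem:complete}.
\end{proof}

\subsection{The boundary}

\begin{proposition}\label{prop:toroidal}
The lattice \(\Gamma\) is regular, and the isomorphism \(X^o\simeq\bB^n/\Gamma\) extends to an isomorphism \((X,D^p)\simeq(\overline U_\Gamma^{\rm tor},D_\Gamma^{\rm tor})\).
\end{proposition}

\begin{proof}
Take \(\Gamma'\) and \(F\) as in Definition~\ref{def:tor}, and put \(Y^o=\bB^n/\Gamma'\). By the Grauert--Remmert theorem \cite{GR}, a finite unramified covering of the complement of a divisor in a complex manifold extends uniquely to a finite normal covering of the manifold. Hence \(Y^o\to X^o\) extends to a finite map \(\nu:Y\to X\), with \(Y\) normal, compact and connected. By uniqueness \(F\) acts on \(Y\), and \(Y/F=X\).

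We first describe \(\nu\) over the neighbourhood \(N\) of a point \(x\). The holonomy is injective on \(G_x\), since developing maps are locally injective. If \(x\notin D^p\), then \(G_x\) injects into \(F\), because \(\Gamma'\) is torsion-free. So each component of \(\nu^{-1}(N)\) is a copy of the root chart.

Let \(x\in D^p\). The part of \(\cX^o\) over \(N\) has universal cover \(\bH\times\bD^{n-1}\) and fundamental group \(\Z\times G_x\). Fix a component \(W\) of \(\nu^{-1}(N\setminus D^p)\), and lift the covering \(\bH\times\bD^{n-1}\to W\) to a map \(f\) into \(\bB^n\). This is a developing map, so Proposition~\ref{prop:cusp} applies to it. The generator of \(\Z\) has the unipotent holonomy \(\gamma:(t,u)\mapsto(t+s,u)\).

Suppose that \(\gamma^a\rho(\zeta)\in\Gamma'\) with \(\zeta\in G_x\). The two factors commute, so the eigenvalues of \(\Ad(\gamma^a\rho(\zeta))\) are those of \(\Ad\rho(\zeta)\), which are roots of unity. Neatness gives \(\zeta=1\). The kernel of \(\Z\times G_x\to F\) is therefore \(m\Z\times\{1\}\), where \(m\) is the order of \(\gamma\) in \(F\). So \(W=\bD^*\times\bD^{n-1}\), with coordinates \(v=\ee(\tau_1/m),w_2,\dots,w_n\). By uniqueness of the normal extension, the corresponding component of \(\nu^{-1}(N)\) is \(\bD^n\), and \(\nu\) is given by
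\begin{equation}\label{eq:regular}
 z_1=v^m,\qquad z_j=w_j^{p_j}\quad(1<j\le l),\qquad z_j=w_j\quad(j>l).
\end{equation}
In particular \(Y\) is smooth.

We now compare \(Y\) with the toroidal chart of Section~\ref{sec:ball}. As \(\gamma^m\in\Gamma'\), we have \(ms=ds'\) for an integer \(d\ge1\). By Proposition~\ref{prop:cusp}, the functions
\[
 \tilde v=\ee\bigl(t/(ms)\bigr)=v\,\ee\bigl(t_0/(ms)\bigr),\qquad u_1,\dots,u_{n-1}
\]
are coordinates on this component near the point over \(x\). In them, the inclusion \(Y^o\subset\overline U_{\Gamma'}^{\rm tor}\) reads
\[
 (q',u)=(\tilde v^{\,d},u).
\]
So the inclusion extends to a holomorphic map \(\Phi:Y\to\overline U_{\Gamma'}^{\rm tor}\) which sends \(Y\setminus Y^o\) into the boundary. Since \(\Phi\) is injective on \(Y^o\), we have \(d=1\). Thus \(\Phi\) is a local biholomorphism of degree one between compact connected manifolds, that is, an isomorphism. It is \(F\)-equivariant by density. Dividing by \(F\) gives the asserted isomorphism, and the local description of \(\nu\) shows that \(\Gamma\) is regular.
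\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:extension}, the metric induced by \(g^{-1}\oplus1\) on \(\End_0(\cE)\) is smooth on \(\cX^o\). It is adapted because \(g\) has order zero. By Proposition~\ref{prop:metric} it is pluri-harmonic on \(X^*\), hence on \(\cX^o\) by continuity. Its monodromy is \(\Ad\circ\rho\), since this holds on \(X^*\) and \(\pi_1(X^*)\to\pi_1^{\rm orb}(\cX^o)\) is onto. The period map is the developing map of \(g\). Proposition~\ref{prop:open} now gives (1) and (2).

Since \(\cX^o\simeq[\bB^n/\Gamma]\), the branch divisors of \(\bB^n\to X^o\) are the \(D_i^c\setminus D^p\) with \(p_i\ge2\), and their branching orders are the \(p_i\). Under the isomorphism of Proposition~\ref{prop:toroidal}, the stacks \(\cX\) and \(\mathcal T_\Gamma\) are therefore root stacks along the same divisors with the same orders. This proves (3).

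The divisor \(D^p\) is smooth by Proposition~\ref{prop:cusp}. By \eqref{eq:regular} it is the quotient \(D_{\Gamma'}^{\rm tor}/F\). Each of its components is thus the quotient of an abelian variety by its stabilizer in \(F\), which proves (4).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMRT}
A.~Ash, D.~Mumford, M.~Rapoport and Y.-S.~Tai,
\emph{Smooth Compactifications of Locally Symmetric Varieties}, 2nd ed., Cambridge University Press, 2010.

\bibitem{deBorbon}
M.~de Borbon,
\emph{Local classification of chsc K\"ahler metrics with cone singularities}, arXiv:2609.11760.

\bibitem{Cadorel}
B.~Cadorel,
\emph{Uniformization of varieties with log-canonical singularities}, arXiv:2408.17120.

\bibitem{CCP}
C.~Chowdhury, M.~Costantini and A.~Patel,
\emph{A characterization of ball quotient stacks}, arXiv:2608.04688.

\bibitem{Deng}
Y.~Deng,
\emph{A characterization of complex quasi-projective manifolds uniformized by unit balls}, with an appendix by Y.~Deng and B.~Cadorel, Math. Ann. \textbf{384} (2022); arXiv:2006.16178.

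\bibitem{FSX}
Y.~Feng, Y.~Shi and B.~Xu,
\emph{Isolated singularities of conformal hyperbolic metrics}, arXiv:1711.01018.

\bibitem{Goldman}
W.~M.~Goldman,
\emph{Complex Hyperbolic Geometry}, Oxford University Press, 1999.

\bibitem{GR}
H.~Grauert and R.~Remmert,
\emph{Komplexe R\"aume}, Math. Ann. \textbf{136} (1958), 245--318.

\bibitem{JL}
T.~Jiang and J.~Li,
\emph{Orbifold uniformization of complex algebraic varieties via polystable parabolic Higgs bundles}, arXiv:2606.06778.

\bibitem{Mochizuki2002}
T.~Mochizuki,
\emph{Asymptotic behaviour of tame nilpotent harmonic bundles with trivial parabolic structure}, J. Differential Geom. \textbf{62} (2002), 351--559.

\bibitem{Mochizuki2006}
T.~Mochizuki,
\emph{Kobayashi--Hitchin correspondence for tame harmonic bundles and an application}, Ast\'erisque \textbf{309} (2006); arXiv:math/0411300.

\bibitem{Mok}
N.~Mok,
\emph{Projective algebraicity of minimal compactifications of complex-hyperbolic space forms of finite volume}, in: Perspectives in Analysis, Geometry, and Topology, Progr. Math. \textbf{296}, Birkh\"auser, 2012, 331--354.

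\bibitem{Schmid}
W.~Schmid,
\emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem{Simpson}
C.~T.~Simpson,
\emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1} (1988), 867--918.

\bibitem{Xu}
W.-Y.~Xu,
\emph{Sharp Arakelov inequalities and ball uniformization}, arXiv:2612.26052.

\end{thebibliography}

\end{document}
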